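\documentclass[journal,letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\boldA}{\mathbf{A}}
\newcommand{\boldT}{\mathbf{T}}
\newcommand{\boldU}{\mathbf{U}}
\newcommand{\boldV}{\mathbf{V}}
\newcommand{\boldX}{\mathbf{X}}
\newcommand{\boldx}{\mathbf{x}}
\newcommand{\boldy}{\mathbf{y}}

\begin{document}
\title{A Short Converse for the Noisy Torn Paper Channel and the
Noisy Shuffling Channel}
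\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noisy torn paper channel flips some bits of a codeword, cuts it at
random locations, and delivers the pieces in no particular order.
Liu and Raviv recently found its capacity, and that of the noisy
shuffling channel, by proving a converse that meets the known achievable
rates. We give a short proof of their converse in its full generality.
The proof reveals a small random sample of noiseless fragments and uses
it to predict the remaining noisy ones. It handles all fragment lengths
at once, needs only symmetry and basic entropy inequalities, and gives an
explicit bound at every codeword length.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Suppose that a message is written along a paper tape, and that the tape
is ripped into pieces which arrive at the reader in a heap. Each piece
can be read, but nothing shows where it came from. Shomorony and
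Vahid~\cite{SV} proposed this \emph{torn paper channel} (TPC) as a model
of DNA storage and computed its capacity, and codes that attain the
capacity are given in~\cite{LRcodes,XW}.

In the \emph{noisy} TPC, the bits also pass through a binary symmetric
channel (BSC). Ravi, Vahid, and Shomorony~\cite{RVS} found a rate that
random codes achieve on this channel and conjectured that it is optimal.
Their converse is tight when all fragments are sufficiently long.
When the fragments share one length, the model becomes the \emph{noisy
shuffling channel} (NSC) of Shomorony and Heckel~\cite{SH}, whose converse
likewise needs long fragments. Weinberger and Merhav~\cite{WM} relaxed
this restriction and treated more general sequencing channels.

Liu and Raviv~\cite{LR} removed the restriction and settled both problems.
To our knowledge, theirs is the only previous proof. They first cover
the output distributions of a short fragment by a finite family, using a
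truncated BSC, a variance estimate, and continuity of entropy. They then
compare sampling with and without replacement, as in the covering converse
of Tang and Polyanskiy~\cite{TP}. Long fragments are reduced to short
ones by sorting their prefixes. Finally, the fragments are grouped by
length, and the errors are summed over the groups.

In this paper, we replace all of these steps by one argument. List the
fragments in random order and reveal the first $t-1$ of them without
noise. Given the \emph{unordered} collection consisting of these $t-1$
fragments and one more, the noisy version of the additional fragment is
distributed exactly as a mixture of $t$ BSC outputs. The revealed sample
determines every term of this mixture but one, and the missing term has
weight $1/t$. A predictor that puts a uniform distribution in its place
loses about $(\kappa L-\log t)^+$ bits on a fragment of length~$L$, where
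$\kappa$ is the capacity of the BSC. For codewords of length~$n$, a sample
of size roughly $n/(\log n)^2$ carries only $o(n)$ bits and has
$\log t\sim\log n$, which gives the converse.

Several ingredients have precedents. The theorems are those of~\cite{LR},
and we follow that paper in revealing the cuts and in averaging over them
with Wald's identity. Describing most fragments relative to a subset of
them appears in~\cite{SH}, where the subset is a largest well-separated
set of outputs. Approximating an output distribution by a sampled mixture
is the idea of soft covering~\cite{HV,HK}, and is also used in~\cite{LR}.
Leave-one-out comparisons by exchangeability are a standard way to bound
logarithmic loss (see~\cite{FW}), and revealing a random sample to control
dependence resembles the pinning argument of Montanari~\cite{Montanari}.
Our contribution is to apply a leave-one-out comparison directly to the
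mutual information, so that no covering has to be constructed.

Section~\ref{sec:model} describes the channels and states the results.
Section~\ref{sec:tpc} derives the converse for the noisy TPC from a bound
for fixed cuts. Section~\ref{sec:fixed} proves that bound and applies it
to the NSC, and Section~\ref{sec:discussion} discusses other noise models.

\section{Model and Main Results}
\label{sec:model}
We use the model and the assumptions of~\cite{LR}. Logarithms are to base
two, $[K]=\{1,\ldots,K\}$, $a^+=\max\{a,0\}$, and $|\boldx|$ is the length
of a string~$\boldx$. The crossover probability $p\in(0,1/2)$ is fixed,
$h_2$ is the binary entropy function, and
\[
 \kappa=1-h_2(p),\qquad
 \sigma=\sqrt{p(1-p)}\,\log\frac{1-p}{p},\qquad
 c=\sigma+12.
\]

\subsection{The two channels}
\begin{definition}
\label{def:tpc}
Let $N_{n,1},N_{n,2},\ldots$ be i.i.d.\ positive integers with finite
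mean~$\ell_n$, and let $K_n\le n$ be the least $k$ such that
$N_{n,1}+\cdots+N_{n,k}\ge n$. Set $L_{n,j}=N_{n,j}$ for $j<K_n$, and
$L_{n,K_n}=n-\sum_{j<K_n}N_{n,j}$. The \emph{noisy TPC} flips each bit of
its input $\boldX\in\{0,1\}^n$ independently with probability~$p$, cuts
the result into consecutive fragments of lengths
$L_{n,1},\ldots,L_{n,K_n}$, and outputs the multiset $\cY$ of these
fragments. The input, the flips, and the lengths are mutually independent.
The \emph{NSC} is the case in which $N_{n,j}=\ell_n$ is deterministic and
divides~$n$.
\end{definition}

A rate $R$ is achievable if there are codes of length~$n$ with $m_n$
equiprobable messages, $\liminf_n(\log m_n)/n\ge R$, and average error
probability tending to zero. The capacity is the supremum of such rates.

\begin{assumption}
\label{ass:lengths}
As $n\to\infty$, we have $(\log n)/\ell_n\to\alpha\in(0,\infty)$ and
$\bE[N_{n,1}^2]=\Theta((\log n)^2)$.
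\end{assumption}

\subsection{Capacity results}
Define
\[
 r_n(\kappa)=\frac{\bE[(\kappa N_{n,1}-\log n)^+]}{\ell_n}\in[0,\kappa].
\]
Our goal is the following form of~\cite[Theorem~1]{LR}, which includes
an explicit error term.

\begin{theorem}
\label{thm:tpc}
Let $\eta_n=\sqrt{\bE[N_{n,1}^2]/n}$. For every $n$ with $\eta_n<\infty$,
the noisy TPC satisfies
\begin{equation}
 \frac1n\sup_{P_{\boldX}}I(\boldX;\cY)
 \le(1+\eta_n)\,r_n(\kappa)+c\sqrt{\frac{1+\eta_n}{\ell_n}}.
 \label{eq:finite}
\end{equation}
Under Assumption~\ref{ass:lengths}, the right-hand side is
$r_n(\kappa)+O(1/\sqrt{\log n})$, and therefore
\begin{equation}
 \limsup_{n\to\infty}\frac1n\sup_{P_{\boldX}}I(\boldX;\cY)
 \le\limsup_{n\to\infty}r_n(\kappa).
 \label{eq:converse}
\end{equation}
\end{theorem}

The proof of Theorem~\ref{thm:tpc} is self-contained. To deduce capacity
formulas, we quote the same two achievability results as~\cite{LR}.
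Both are stated under Assumption~\ref{ass:lengths}.
\begin{itemize}
\item[(A1)] If $r_n(\kappa)$ converges, every nonnegative rate below its
limit is achievable on the noisy TPC~\cite[Section~III-A]{RVS}.
\item[(A2)] Every nonnegative rate below $\kappa-\alpha$ is achievable on
the NSC~\cite[Section~III]{SH}.
\end{itemize}

\begin{corollary}
\label{cor:capacity}
Under Assumption~\ref{ass:lengths}, if $r_n(\kappa)$ converges, then its
limit is the capacity of the noisy TPC. In particular, if each boundary
between bits is cut independently with probability $q_n$, where
$q_n\log n\to\alpha\in(0,\infty)$, then the capacity is
$\kappa e^{-\alpha/\kappa}$.
\end{corollary}

We also recover~\cite[Theorem~2]{LR}.

\begin{theorem}
\label{thm:nsc}
Under Assumption~\ref{ass:lengths}, the NSC satisfies
$\limsup_n\frac1n\sup_{P_{\boldX}}I(\boldX;\cY)\le(\kappa-\alpha)^+$,
and its capacity is $(\kappa-\alpha)^+$.
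\end{theorem}

\section{Converse for the noisy torn paper channel}
\label{sec:tpc}
All of our results follow from one bound for fixed cuts, which we prove
in Section~\ref{sec:fixed}. It places no condition on the fragment lengths.

\begin{proposition}
\label{prop:fixed}
Let $L_1,\ldots,L_K$ be positive integers with sum~$n$. Let $\cY$ be the
multiset obtained by passing $\boldX\in\{0,1\}^n$ through the BSC and
cutting the result into consecutive fragments of these lengths. Then, for
every distribution of~$\boldX$,
\begin{equation}
 I(\boldX;\cY)\le\sum_{j=1}^K(\kappa L_j-\log n)^++c\sqrt{nK}.
 \label{eq:fixed}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:tpc}]
Let $\boldT=(L_{n,1},\ldots,L_{n,K_n})$ record the cuts. Then
\begin{equation}
 I(\boldX;\cY)
 \overset{(\dagger)}{\le}I(\boldX;\cY\mid\boldT)
 \overset{(\dagger\dagger)}{\le}
 \bE\Biggl[\sum_{j=1}^{K_n}(\kappa N_{n,j}-\log n)^+\Biggr]
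 +c\sqrt{n\,\bE[K_n]},
 \label{eq:average}
\end{equation}
where $(\dagger)$ holds because $\boldT$ is independent of $\boldX$, and
$(\dagger\dagger)$ applies Proposition~\ref{prop:fixed} to each value
of~$\boldT$ and uses $L_{n,j}\le N_{n,j}$ and Jensen's inequality.

Whether $K_n\ge j$ depends only on $N_{n,1},\ldots,N_{n,j-1}$. This gives
Wald's identity
$\bE[\sum_{j\le K_n}f(N_{n,j})]=\bE[K_n]\,\bE[f(N_{n,1})]$ for every
$f\ge0$. Hence the first term on the right of~\eqref{eq:average} equals
$\ell_n\bE[K_n]\,r_n(\kappa)$. The same identity, together with
$\sum_{j<K_n}N_{n,j}<n$ and $K_n\le n$, gives
\[
 \ell_n\bE[K_n]=\bE\Biggl[\sum_{j=1}^{K_n}N_{n,j}\Biggr]
 \le n+\bE[N_{n,K_n}]
 \le n+\Biggl(\bE\sum_{j=1}^{n}N_{n,j}^2\Biggr)^{1/2}
 =n(1+\eta_n).
\]
Substituting into~\eqref{eq:average} proves~\eqref{eq:finite}. Under
Assumption~\ref{ass:lengths}, we have $\eta_n=O((\log n)/\sqrt n)$ and
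$\ell_n=\Theta(\log n)$, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:capacity}]
By Fano's inequality, no achievable rate exceeds the left-hand side
of~\eqref{eq:converse}, so the first claim follows from~(A1).
Independent cuts correspond to geometric lengths, with $\ell_n=1/q_n$ and
$\bE[N_{n,1}^2]=(2-q_n)/q_n^2$, and Assumption~\ref{ass:lengths} holds.
For integers $a\ge0$ we have $\bE[(N_{n,1}-a)^+]=(1-q_n)^a/q_n$. Thus,
with $a_n=(\log n)/\kappa$,
\[
 \kappa(1-q_n)^{\lceil a_n\rceil}\le r_n(\kappa)
 \le\kappa(1-q_n)^{\lfloor a_n\rfloor},
\]
and both bounds tend to $\kappa e^{-\alpha/\kappa}$.
\end{proof}

\section{Fixed cuts and the noisy shuffling channel}
\label{sec:fixed}
We now prove Proposition~\ref{prop:fixed}. Lemma~\ref{lem:reveal} reduces
the problem to predicting a single noisy fragment, and
Lemma~\ref{lem:predict} supplies the predictor. For nonempty binary
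strings $\boldx,\boldy$, let $W(\boldy\mid\boldx)$ be the probability that
the BSC turns $\boldx$ into~$\boldy$. It is zero if the lengths differ.

\begin{construction}
\label{con:sample}
Cut $\boldX$ into fragments of lengths $L_1,\ldots,L_K$, and list them as
$\boldU_1,\ldots,\boldU_K$ in a uniformly random order that is independent
of~$\boldX$. Pass each $\boldU_i$ through the BSC, with independent noise,
to obtain~$\boldV_i$. We may take $\cY$ to be the multiset of
$\boldV_1,\ldots,\boldV_K$.

Fix $t\in[K]$, and call $\boldA=(\boldU_1,\ldots,\boldU_{t-1})$ the
\emph{sample}. For $t\le i\le K$, let $\cS_i$ be the unordered multiset
of the $t$ strings $\boldU_1,\ldots,\boldU_{t-1},\boldU_i$, and define
the distribution
\[
 P_{\cS_i}(\boldy)=\frac1t\sum_{\boldx\in\cS_i}W(\boldy\mid\boldx),
\]
where the sum counts multiplicities.
\end{construction}

Given $\boldX$, the pairs $(\boldU_i,\boldV_i)$ are exchangeable, that is,
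permuting them does not change their joint distribution. We write
$\boldV_a^b=(\boldV_a,\ldots,\boldV_b)$, which is empty if $b<a$.

\begin{lemma}
\label{lem:reveal}
The conditional distribution of $\boldV_t$ given $\cS_t$ is $P_{\cS_t}$,
and
\begin{equation}
 I(\boldX;\cY)\le H(\boldA)
 +(K-t+1)\bigl[H(\boldV_t\mid\boldA)-H(\boldV_t\mid\cS_t)\bigr].
 \label{eq:reveal}
\end{equation}
\end{lemma}

\begin{proof}
Fix $i\ge t$. Permuting the pairs with indices in $\{1,\ldots,t-1,i\}$
leaves $(\boldX,\cS_i,\boldV_t^{i-1})$ unchanged. Given this triple, the
$t$ strings $\boldU_1,\ldots,\boldU_{t-1},\boldU_i$ therefore have the
same distribution, which must be that of a uniform draw from~$\cS_i$. The
noise applied to $\boldU_i$ is fresh, so the conditional distribution of
$\boldV_i$ given the triple is $P_{\cS_i}$. Taking $i=t$ proves the first
claim. Since $\cS_i$ and $\cS_t$ are identically distributed, we also get
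\begin{equation}
 H(\boldV_i\mid\boldX,\boldV_t^{i-1})
 \ge H(\boldV_i\mid\boldX,\cS_i,\boldV_t^{i-1})
 =\bE[H(P_{\cS_i})]=H(\boldV_t\mid\cS_t).
 \label{eq:lower}
\end{equation}
Consequently,
\begin{align*}
 I(\boldX;\cY)
 &\overset{(a)}{\le}I(\boldX;\boldA,\boldV_t^K)
 =H(\boldA)+H(\boldV_t^K\mid\boldA)-H(\boldA,\boldV_t^K\mid\boldX)\\
 &\overset{(b)}{\le}H(\boldA)+\sum_{i=t}^K
 \bigl[H(\boldV_i\mid\boldA)-H(\boldV_i\mid\boldX,\boldV_t^{i-1})\bigr]\\
 &\overset{(c)}{\le}H(\boldA)
 +(K-t+1)\bigl[H(\boldV_t\mid\boldA)-H(\boldV_t\mid\cS_t)\bigr].
\end{align*}
Here $(a)$ is data processing, since $\cY$ is obtained from
$(\boldA,\boldV_t^K)$ by adding independent noise to $\boldA$ and
forgetting the order. Step~$(b)$ uses subadditivity of entropy, the bound
$H(\boldA,\boldV_t^K\mid\boldX)\ge H(\boldV_t^K\mid\boldX)$, and the chain
rule. Step~$(c)$ uses~\eqref{eq:lower} and the fact that
$(\boldA,\boldV_i)$ is distributed as $(\boldA,\boldV_t)$.
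\end{proof}

To bound the difference in~\eqref{eq:reveal}, we use Gibbs' inequality:
$H(V)\le-\bE[\log Q(V)]$ whenever $Q$ is a positive function of total
mass at most one.

\begin{lemma}
\label{lem:predict}
Let $u$ be a positive function on nonempty binary strings with
$\sum_{\boldy}u(\boldy)\le1$. Then
\[
 H(\boldV_t\mid\boldA)-H(\boldV_t\mid\cS_t)
 \le1+\bE\Biggl[\biggl(
 \log\frac{W(\boldV_t\mid\boldU_t)}{t\,u(\boldV_t)}\biggr)^{\!+}\Biggr].
\]
\end{lemma}

\begin{proof}
Let $F(\boldy)=\sum_{j<t}W(\boldy\mid\boldU_j)$, which is determined
by~$\boldA$. We compare the true distribution with a predictor:
\[
 P_{\cS_t}(\boldy)=\frac{W(\boldy\mid\boldU_t)+F(\boldy)}{t},
 \qquad
 Q_{\boldA}(\boldy)=\frac{t\,u(\boldy)+F(\boldy)}{2t}.
\]
The total mass of $Q_{\boldA}$ is at most one, so
$H(\boldV_t\mid\boldA)\le-\bE[\log Q_{\boldA}(\boldV_t)]$. By
Lemma~\ref{lem:reveal},
$H(\boldV_t\mid\cS_t)=-\bE[\log P_{\cS_t}(\boldV_t)]$. The difference is
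thus at most $\bE[\log(P_{\cS_t}(\boldV_t)/Q_{\boldA}(\boldV_t))]$, and
for every~$\boldy$,
\[
 \frac{P_{\cS_t}(\boldy)}{Q_{\boldA}(\boldy)}
 =2\,\frac{W(\boldy\mid\boldU_t)+F(\boldy)}{t\,u(\boldy)+F(\boldy)}
 \le2\max\biggl\{1,\frac{W(\boldy\mid\boldU_t)}{t\,u(\boldy)}\biggr\}.
 \qedhere
\]
\end{proof}

It remains to choose $t$ and $u$.

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Let $\mu=n/K\ge1$ be the average fragment length, and set
\[
 t=\lceil K/\mu\rceil\in[K],\qquad
 u(\boldy)=\frac{2^{-|\boldy|}}{2|\boldy|^2}.
\]
Then $\sum_{\boldy}u(\boldy)=\sum_{k\ge1}1/(2k^2)<1$.

We first bound the entropy of the sample. The weights $4^{-|\boldx|}$ sum
to one over nonempty strings, so Gibbs' inequality gives
$H(\boldU_j)\le2\,\bE|\boldU_j|=2\mu$. Hence
\begin{equation}
 H(\boldA)\le2\mu(t-1)\le2K.
 \label{eq:sample}
\end{equation}

Next, let $L=|\boldU_t|$, which is a uniform draw from $L_1,\ldots,L_K$,
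and let $Z$ be the number of flipped bits in this fragment. Given $L$,
the variable $Z$ is Binomial$(L,p)$, and
\[
 \log W(\boldV_t\mid\boldU_t)=Z\log p+(L-Z)\log(1-p)
 =-Lh_2(p)+\Delta,
 \qquad \Delta=(pL-Z)\log\frac{1-p}{p}.
\]
Thus $\bE[\Delta^2]=\sigma^2\mu$. Since $t\ge K/\mu=n/\mu^2$, we have
\[
 \log\frac{W(\boldV_t\mid\boldU_t)}{t\,u(\boldV_t)}
 =\kappa L+\Delta+1+2\log L-\log t
 \le(\kappa L-\log n)^++|\Delta|+1+2\log L+2\log\mu.
\]
The right-hand side is nonnegative, so it also bounds the positive part
of the left-hand side. By Jensen's inequality,
$\bE|\Delta|\le\sigma\sqrt\mu$ and $\bE[\log L]\le\log\mu$.
Lemma~\ref{lem:predict} now yields
\begin{equation}
 H(\boldV_t\mid\boldA)-H(\boldV_t\mid\cS_t)
 \le\frac1K\sum_{j=1}^K(\kappa L_j-\log n)^++\sigma\sqrt\mu+2+4\log\mu.
 \label{eq:one-fragment}
\end{equation}
Substituting~\eqref{eq:sample} and the nonnegative
bound~\eqref{eq:one-fragment} into~\eqref{eq:reveal}, and using
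$K-t+1\le K$, gives
\[
 I(\boldX;\cY)\le\sum_{j=1}^K(\kappa L_j-\log n)^+
 +K\bigl(\sigma\sqrt\mu+4+4\log\mu\bigr).
\]
Finally, $1\le\sqrt\mu$ and $\log\mu=2\log\sqrt\mu\le2\sqrt\mu$, so the
last term is at most $(\sigma+12)K\sqrt\mu=c\sqrt{nK}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsc}]
Proposition~\ref{prop:fixed}, with $K=n/\ell_n$ and every $L_j=\ell_n$,
gives
\[
 \frac1n\sup_{P_{\boldX}}I(\boldX;\cY)
 \le\biggl(\kappa-\frac{\log n}{\ell_n}\biggr)^{\!+}+\frac{c}{\sqrt{\ell_n}}
 \longrightarrow(\kappa-\alpha)^+.
\]
Fano's inequality and~(A2) then determine the capacity.
\end{proof}

\section{Discussion}
\label{sec:discussion}
Lemmas~\ref{lem:reveal} and~\ref{lem:predict} use only that the same
channel acts independently on each fragment. As a result, the converse
extends to other memoryless channels, a direction raised in~\cite{LR}.

\begin{remark}
Replace the BSC by a discrete memoryless channel $w$ with input alphabet
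$\Sigma$, and let $\kappa$ denote its capacity. After unreachable output
letters are discarded, its optimal output distribution $q$ is positive
and satisfies $D(w(\cdot\mid a)\|q)\le\kappa$ for all
$a\in\Sigma$~\cite[Section~4.5]{Gallager}. Let $\sigma^2$ be the maximum
over~$a$ of the variance of $\log(w(B\mid a)/q(B))$, where
$B\sim w(\cdot\mid a)$. In the proof of Proposition~\ref{prop:fixed},
replace $2^{-|\boldy|}$ by $\prod_iq(y_i)$ and $4^{-|\boldx|}$ by
$(2|\Sigma|)^{-|\boldx|}$. Then~\eqref{eq:sample} becomes
$H(\boldA)\le K\log(2|\Sigma|)$. Given $\boldU_t$, the log-likelihood
ratio of $\boldV_t$ against $q^{\otimes L}$ is a sum of $L$ independent
terms, each with mean at most $\kappa$ and variance at most $\sigma^2$.
It is therefore at most $\kappa L+\Delta$ with
$\bE[\Delta^2]\le\sigma^2\mu$, and~\eqref{eq:one-fragment} is unchanged.
Proposition~\ref{prop:fixed} and Theorem~\ref{thm:tpc} thus hold with
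$c=\sigma+10+\log(2|\Sigma|)$.
\end{remark}

The same two lemmas can be applied when fragments suffer insertions and
deletions, or when a fragment yields a random number of reads. In those
settings one must still choose $u$ and estimate the resulting likelihood
ratio, which we leave for future work.

\end{document}
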